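\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\de}{d}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Fra}{Fra\"{\i}ss\'e}
\newcommand{\Kat}{Kat\v{e}tov}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmb}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defin}{Definition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\begin{document}

\title{Dimension and distance sets of two-point homogeneous metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A metric space is {\em 2-homogeneous} if its isometry group acts transitively on the ordered pairs of points at any given distance. It is {\em homogeneous} if isometries between finite subspaces extend to isometries of the whole space. We study complete spaces of this kind without assuming compactness or the existence of curves.

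We prove: (1) A complete 2-homogeneous space is either zero-dimensional or locally path connected with open components. (2) In the second case a reparametrization of the distances, unique up to a constant factor, turns every component into a length space. (3) A set of non-negative reals is the distance set of a complete separable homogeneous space of positive dimension if and only if it is a countable union of intervals and contains an interval $[0,a)$ with $a>0$.
\end{abstract}

\section{Introduction}

Urysohn's universal space \cite{Ury}, the Euclidean spaces and the Hilbert sphere are complete, separable and homogeneous. So are many ultrametric spaces. The first three are made of geodesics, while an ultrametric space has a base of clopen sets. This paper asks whether anything lies between these two extremes. Can a complete homogeneous metric space look like a solenoid, or like the complete Erd\H{o}s space, or be connected and contain no arc? And which distance sets can it have if it is not zero-dimensional?

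Connected locally compact 2-homogeneous spaces were classified by Wang \cite{Wang} and Tits \cite{Tits}. They are Riemannian manifolds, with a distance that is a function of the Riemannian one; see also Freudenthal \cite{Freu} and the account in \cite{NP}. This rests on the structure theory of locally compact groups, which says nothing about the Urysohn space or the Hilbert sphere.

The closest earlier results without local compactness concern {\em absolutely homogeneous} spaces, in which isometries between arbitrary subsets extend. Niemiec \cite{Nie} showed that such a space is locally connected or locally totally disconnected. Lebedeva and Petrunin \cite{LP} classified the absolutely homogeneous length spaces. Following Niemiec, they also observed that the components of an absolutely homogeneous space become length spaces after a reparametrization, provided that the space contains a rectifiable curve. Absolute homogeneity forbids infinite equilateral sets, so it too excludes the Urysohn space and the Hilbert sphere.

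Clemens \cite{Cl} characterized the distance sets of complete separable metric spaces and asked about homogeneous ones. Sauer \cite{Sa} settled the case of Urysohn spaces, that is, of complete separable homogeneous spaces which are universal for their distance set. When $0$ is a limit of $R$, such a space with distance set $R$ exists exactly if $R$ is closed and satisfies the 4-values condition of \cite{DLPS}.

We use the following terms.

\begin{defin}
A metric space $\mathrm{M}=(M;\de)$ is {\em $n$-homogeneous} if every isometry between subspaces with at most $n$ points extends to an isometry of $\mathrm{M}$ onto $\mathrm{M}$. It is {\em homogeneous} if it is $n$-homogeneous for all $n$.
\end{defin}

\begin{defin}
A metric space is {\em zero-dimensional} if its clopen sets form a base. Otherwise it has {\em positive dimension}.
\end{defin}

\begin{defin}
Let $I\subseteq[0,\infty)$ be an interval containing $0$. A {\em gauge} on $I$ is a continuous strictly increasing function $\varphi:I\to[0,\infty)$ with $\varphi(0)=0$. It is {\em subadditive} if $\varphi(u+v)\le\varphi(u)+\varphi(v)$ whenever $u,v,u+v\in I$.
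\end{defin}

The results are as follows. The first two do not assume separability.

\begin{thmb}\label{A} (See Theorem \ref{thm:dich}.)
A complete 2-homogeneous metric space of positive dimension is locally path connected. Its components are pairwise isometric and are at a distance from each other which is bounded below by a positive number.
\end{thmb}

\begin{thmb}\label{B} (See Theorem \ref{thm:gauge}.)
The connected complete 2-homogeneous metric spaces with more than one point are exactly the spaces $(M;\omega\circ\ell)$, where $(M;\ell)$ is a complete 2-homogeneous length space with more than one point and $\omega$ is a subadditive gauge on its distance set. The metric $\ell$ is unique up to a constant factor.
\end{thmb}

Thus positive topological dimension, a weak condition, forces a length structure. With the theorem of Lebedeva and Petrunin this classifies the connected complete absolutely homogeneous spaces (Corollary \ref{cor:abs}). It also reduces the topological classification of complete separable 2-homogeneous spaces to the case of length spaces (Corollary \ref{cor:top}).

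The third result answers the question of Clemens in positive dimension. Single points count as intervals.

\begin{thmb}\label{C} (See Theorem \ref{thm:dist}.)
A set $R\subseteq[0,\infty)$ is the distance set of a complete separable homogeneous metric space of positive dimension if and only if $R$ is a countable union of intervals and $[0,a)\subseteq R$ for some $a>0$. The same holds with 2-homogeneous in place of homogeneous.
\end{thmb}

These results fall short of a full classification. We do not determine the complete separable 2-homogeneous length spaces. Among Banach spaces alone this is Mazur's rotation problem \cite{CFR}, which we do not solve. Nor do we treat the distance sets of zero-dimensional spaces.

The proof of Theorem \ref{A} rests on one observation, Lemma \ref{lem:chain}: if small clopen sets do not exist, then arbitrarily fine chains reach a small sphere from inside its ball, and 2-homogeneity carries them to every point of that sphere. Passing from fine chains to paths by completeness is classical. The length metric of Theorem \ref{B} is obtained by counting the steps of chains. The existence part of Theorem \ref{C} follows Urysohn's method of completing a countable rational space, as does \cite{Sa}.

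\section{Notation and chains}

All spaces are non-empty. For $\mathrm{M}=(M;\de)$ let $\dist(\mathrm{M})=\{\de(x,y)\mid x,y\in M\}$, and let $B(x,r)$ be the open ball with center $x$ and radius $r$. An {\em $\epsilon$-chain with $n$ steps} from $x$ to $y$ is a sequence $x=x_0,x_1,\dots,x_n=y$ with $\de(x_i,x_{i+1})<\epsilon$ for all $i<n$. In a connected space any two points are joined by an $\epsilon$-chain, for every $\epsilon>0$.

\begin{defin}
Let $a>0$. A metric space is {\em $a$-solid} if no ball of radius $a$ contains a non-empty clopen set.
\end{defin}

\begin{lem}\label{lem:solid}
A 1-homogeneous space of positive dimension is $a$-solid for some $a>0$.
\end{lem}
\begin{proof}
Otherwise there are non-empty clopen sets of arbitrarily small diameter. Isometries move them so as to contain any given point, and hence the clopen sets form a base.
\end{proof}

\begin{lem}\label{lem:chain}
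Let $\mathrm{M}$ be 2-homogeneous and $a$-solid, and let $0<r<a$. Then $r\in\dist(\mathrm{M})$. If $\de(x,y)=r$ and $\epsilon>0$, then there is an $\epsilon$-chain from $x$ to $y$ all of whose points are within distance $r$ of $x$.
\end{lem}
\begin{proof}
Fix $x$ and $\epsilon$. Let $C$ be the set of end points of those $\epsilon$-chains which start at $x$ and stay in $B(x,r)$. Then $C$ is open, and it is closed relative to $B(x,r)$. It is not closed in $\mathrm{M}$, because $x\in C\subseteq B(x,a)$.

Let $z$ be a point in the closure of $C$ and not in $C$. Then $z\notin B(x,r)$, and so $\de(x,z)=r$. Some point of $C$ is at distance less than $\epsilon$ from $z$. This gives a chain of the required kind from $x$ to $z$. Apply to it an isometry which fixes $x$ and maps $z$ to $y$.
\end{proof}

\begin{lem}\label{lem:path}
Let $\mathrm{M}$ be complete, 2-homogeneous and $a$-solid. If $\de(x,y)=r<a$ and $\eta>0$, then there is a path from $x$ to $y$ in $B(x,r+\eta)$.
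\end{lem}
\begin{proof}
Choose numbers $0<\epsilon_n<a$ for $n\ge1$ with $\sum_n\epsilon_n<\eta$. We define finite sets $\{0,1\}\subseteq T_1\subseteq T_2\subseteq\dots\subseteq[0,1]$ and a function $f$ on their union, so that $f$ lists an $\epsilon_n$-chain from $x$ to $y$ along $T_n$.

On $T_1$ take the chain given by Lemma \ref{lem:chain}, or a constant chain if $x=y$. Let $s<t$ be consecutive in $T_n$. By the same lemma there is an $\epsilon_{n+1}$-chain from $f(s)$ to $f(t)$ which stays within distance $\de(f(s),f(t))<\epsilon_n$ of $f(s)$. List it along a subdivision of $[s,t]$. Doing this for all consecutive pairs defines $T_{n+1}$ and $f$ on it.

For $t\in[0,1]$ let $f_n(t)=f(\max\{s\in T_n\mid s\le t\})$. Then $\de(f_n(t),f_{n+1}(t))<\epsilon_n$ for all $t$. By completeness the functions $f_n$ converge uniformly to a function $g$, with $g(0)=x$, $g(1)=y$ and values in $B(x,r+\eta)$. The jumps of the step function $f_n$ are smaller than $\epsilon_n$. Hence the oscillation of $g$ at any point is at most $\epsilon_n+2\sum_{m\ge n}\epsilon_m$ for every $n$, and $g$ is continuous.
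\end{proof}

\begin{thm}\label{thm:dich}
Let $\mathrm{M}$ be a complete 2-homogeneous space of positive dimension. There is $a>0$ with the following properties.
\begin{enumerate}
\item $[0,a)\subseteq\dist(\mathrm{M})$.
\item Every open ball of radius at most $a$ is path connected.
\item Points in different components are at distance at least $a$.
\end{enumerate}
The components are open, path connected, complete and pairwise isometric, and each has more than one point. They are $n$-homogeneous, or absolutely homogeneous, whenever $\mathrm{M}$ is.
\end{thm}
\begin{proof}
Take $a$ from Lemma \ref{lem:solid}. Item 1 is part of Lemma \ref{lem:chain}. For item 2 let $y\in B(x,r)$ with $r\le a$, and apply Lemma \ref{lem:path} with $\eta=r-\de(x,y)$. Item 2 implies item 3, and that the components are open and path connected. By item 1 they have more than one point. They are closed, hence complete.

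Isometries of $\mathrm{M}$ permute the components transitively. An isometry which maps one point of a component $C$ into $C$ maps $C$ onto $C$. This gives the remaining assertions.
\end{proof}

\section{The length metric}

A metric is a {\em length metric} if the distance of any two points is the infimum of the lengths of the paths joining them. We use the standard criterion \cite[Theorem 2.4.16]{BBI}: a complete metric $\ell$ is a length metric if for all $x,y$ and $\eta>0$ there is a point $z$ with $\ell(x,z),\ell(z,y)\le\frac12\ell(x,y)+\eta$.

In the next two lemmas $\mathrm{M}=(M;\de)$ is connected, complete and 2-homogeneous, and has more than one point. It then has positive dimension. Let $a$ be given by Theorem \ref{thm:dich}, and let $I=\dist(\mathrm{M})$. For any $x\in M$ the set $I$ is the range of the function $\de(x,\cdot)$, so it is an interval.

\begin{defin}
For $0<\epsilon\le a$ and $r\in I$ let $n_\epsilon(r)$ be the least number of steps of an $\epsilon$-chain between two points at distance $r$.
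\end{defin}

This number is finite because $\mathrm{M}$ is connected. It does not depend on the two points because $\mathrm{M}$ is 2-homogeneous.

\begin{lem}\label{lem:count}
Let $0<\epsilon\le a$.
\begin{enumerate}
\item $n_\epsilon(\de(x,z))\le n_\epsilon(\de(x,y))+n_\epsilon(\de(y,z))$ for all $x,y,z\in M$.
\item The function $n_\epsilon$ is non-decreasing.
\item If $r,s,t\in I$ and $r+s+\epsilon\le t$, then $n_\epsilon(r)+n_\epsilon(s)\le n_\epsilon(t)$.
\end{enumerate}
\end{lem}
\begin{proof}
Item 1 follows by concatenating chains.

For item 2 fix $x$, and let $U_n$ be the set of points reached from $x$ by an $\epsilon$-chain with at most $n$ steps. Then $U_0=\{x\}$ and $U_{n+1}=\bigcup_{z\in U_n}B(z,\epsilon)$. The balls $B(z,\epsilon)$ are connected, so every $U_n$ is connected. Hence
\[
\{r\in I\mid n_\epsilon(r)\le n\}=\{\de(x,y)\mid y\in U_n\}
\]
is an interval containing $0$.

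For item 3 let $x_0,\dots,x_n$ be an $\epsilon$-chain with $\de(x_0,x_n)=t$ and $n=n_\epsilon(t)$. Let $i$ be least with $\de(x_0,x_i)\ge r$. Then $\de(x_0,x_i)<r+\epsilon$, so $\de(x_i,x_n)>s$. By item 2, $i\ge n_\epsilon(r)$ and $n-i\ge n_\epsilon(s)$.
\end{proof}

\begin{lem}\label{lem:phi}
There is a gauge $\varphi$ on $I$ such that $\varphi\circ\de$ is a complete length metric on $M$.
\end{lem}
\begin{proof}
Fix $0<r_0\in I$, a sequence $a\ge\epsilon_k\to0$ of positive numbers, and a non-principal ultrafilter $\mathcal{U}$ on the integers $k$. Put
\[
\varphi(r)=\lim_{\mathcal{U}}\frac{n_{\epsilon_k}(r)}{n_{\epsilon_k}(r_0)}\qquad(r\in I).
\]

Let $r,s\in I$ be positive. Two points at distance $r$ are joined by an $s$-chain, with $m$ steps say. By items 1 and 2 of Lemma \ref{lem:count}, $n_\epsilon(r)\le m\,n_\epsilon(s)$ for all $\epsilon$. Applying this to the pairs $(r,r_0)$ and $(r_0,r)$ shows that $0<\varphi(r)<\infty$ for $r>0$. Clearly $\varphi(0)=0$. By Lemma \ref{lem:count} the function $\ell=\varphi\circ\de$ is a metric, and
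\begin{equation}\label{eq:super}
\varphi(r)+\varphi(s)\le\varphi(t)\qquad\text{whenever } r,s,t\in I \text{ and } r+s<t.
\end{equation}

It follows from (\ref{eq:super}) that $\varphi$ is strictly increasing. It also follows, by induction on $m$, that $m\varphi(r)\le\varphi(t)$ whenever $mr<t$. Hence $\varphi(r)\to0$ as $r\to0$. So $\ell$ and $\de$ are uniformly equivalent, and $\ell$ is complete. The set $\varphi(I)$ is the range of the continuous function $\ell(x,\cdot)$ on the connected space $\mathrm{M}$, hence an interval. An increasing function from an interval onto an interval is continuous, so $\varphi$ is a gauge.

Let $\de(x,y)=t>0$ and $0<\eta<\frac12\varphi(t)$. Choose $s\in I$ with $\varphi(s)=\frac12\varphi(t)+\eta$. Since $n_{\epsilon_k}(r_0)\ge r_0/\epsilon_k\to\infty$, there is a $k$ such that $\epsilon=\epsilon_k$ satisfies
\[
n_\epsilon(s)>\tfrac12\bigl(n_\epsilon(t)+1\bigr).
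\]
Let $z$ be a middle point of an $\epsilon$-chain from $x$ to $y$ with $n_\epsilon(t)$ steps. Both $n_\epsilon(\de(x,z))$ and $n_\epsilon(\de(z,y))$ are at most $\frac12(n_\epsilon(t)+1)$. As $n_\epsilon$ is non-decreasing, $\de(x,z)<s$ and $\de(z,y)<s$. Thus $\ell(x,z)$ and $\ell(z,y)$ are less than $\frac12\ell(x,y)+\eta$, and $\ell$ is a length metric.
\end{proof}

\begin{lem}\label{lem:subadd}
Let $(M;\ell)$ be a length space with distance set $J$, and let $\omega$ be a gauge on $J$. Then $\omega\circ\ell$ is a metric if and only if $\omega$ is subadditive.
\end{lem}
\begin{proof}
Let $\omega\circ\ell$ be a metric, let $u,v,u+v\in J$ and let $\ell(x,y)=u+v$. For every $\eta>0$, a path from $x$ to $y$ of length less than $u+v+\eta$ contains a point $z$ with $\ell(x,z)=u$. For this point $v\le\ell(z,y)<v+\eta$ and $\omega(u+v)\le\omega(u)+\omega(\ell(z,y))$. Now let $\eta\to0$.

Conversely let $\omega$ be subadditive, and let $u,v,w\in J$ with $w\le u+v$. If $w\le u$ then $\omega(w)\le\omega(u)$. Otherwise $\omega(w)\le\omega(u)+\omega(w-u)\le\omega(u)+\omega(v)$.
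\end{proof}

\begin{thm}\label{thm:gauge}
Let $\mathrm{M}=(M;\de)$ be connected, complete and 2-homogeneous, with more than one point. Then $\de=\omega\circ\ell$ for a complete length metric $\ell$ and a subadditive gauge $\omega$. The metrics $\de$ and $\ell$ have the same partial isometries, and $\ell$ is unique up to a constant factor.

Conversely, if $(M;\ell)$ is a complete 2-homogeneous length space and $\omega$ is a subadditive gauge on its distance set, then $(M;\omega\circ\ell)$ is connected, complete and 2-homogeneous.
\end{thm}
\begin{proof}
Take $\varphi$ from Lemma \ref{lem:phi}, and put $\ell=\varphi\circ\de$ and $\omega=\varphi^{-1}$. The gauge $\omega$ is subadditive by Lemma \ref{lem:subadd}. A gauge is injective, so it does not change the partial isometries. It does not change the uniform structure either. With Lemma \ref{lem:subadd} this also proves the converse.

For uniqueness let $\ell$ and $\psi\circ\ell$ be length metrics, where $\psi$ is a gauge. By Lemma \ref{lem:subadd} both $\psi$ and $\psi^{-1}$ are subadditive. Let $u,v,u+v$ be in the domain of $\psi$. Since $\psi(u)\le\psi(u+v)\le\psi(u)+\psi(v)$, there is $v'\le v$ with $\psi(u+v)=\psi(u)+\psi(v')$. Subadditivity of $\psi^{-1}$ gives $u+v\le u+v'$, so $v'=v$. Thus $\psi$ is additive and continuous, hence linear.
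\end{proof}

\begin{cor}\label{cor:top}
A complete separable 2-homogeneous space is homeomorphic to one of the following:
\begin{enumerate}
\item a countable discrete space;
\item $2^{\mathbb N}$, $\mathbb N\times2^{\mathbb N}$ or $\mathbb N^{\mathbb N}$;
\item the product of a countable discrete space and a complete separable 2-homogeneous length space.
\end{enumerate}
\end{cor}
\begin{proof}
In positive dimension apply Theorems \ref{thm:dich} and \ref{thm:gauge}. Let the space be zero-dimensional. By homogeneity it is either discrete, or locally compact without isolated points, or has no compact set with non-empty interior. In the second case it is a countable disjoint union of compact open sets, each homeomorphic to $2^{\mathbb N}$ by Brouwer's theorem. In the third case it is homeomorphic to $\mathbb N^{\mathbb N}$ by the theorem of Alexandrov and Urysohn. See \cite[7.4 and 7.7]{Kech}.
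\end{proof}

Lebedeva and Petrunin \cite{LP} proved that every absolutely homogeneous length space is a complete simply connected finite-dimensional Riemannian manifold of constant curvature, a circle, or a universal metric tree of finite valence. Combining this with Theorems \ref{thm:dich} and \ref{thm:gauge} gives:

\begin{cor}\label{cor:abs}
Let $\mathrm{M}$ be complete, absolutely homogeneous and of positive dimension. Then every component of $\mathrm{M}$ is obtained by a subadditive gauge from a finite-dimensional Euclidean space, sphere or hyperbolic space, or from a universal metric tree of finite valence.
\end{cor}

\section{Distance sets}

Let $R\subseteq[0,\infty)$ be a countable union of intervals with $[0,a)\subseteq R$ and $a>0$. We construct a complete separable homogeneous space of positive dimension with distance set $R$.

The set $R$ has countably many components. Every bounded interval is a countable disjoint union of points and of intervals of the form $[b,c)$. Hence $R\setminus[0,a)$ has a countable partition $\mathcal J$ such that each $J\in\mathcal J$ is a point or an interval $[b,c)$, and
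\[
J\subseteq[\kappa(J)a,(\kappa(J)+1)a)
\]
for an integer $\kappa(J)\ge1$. The elements of $\mathcal J$ are called {\em labels}.

\begin{defin}
A {\em pattern} is a set $A$ with an equivalence relation $\sim$, a symmetric function $v:A^2\to[0,\infty)$ and, for $x\not\sim y$, a label $\lambda(x,y)=\lambda(y,x)$ which depends only on the classes of $x$ and $y$. Writing $\kappa(x,y)=\kappa(\lambda(x,y))$, we require:
\begin{enumerate}
\item[(P1)] If $x\sim y$, then $v(x,y)=0$ if and only if $x=y$.
\item[(P2)] If $x\sim y$, then $|v(x,z)-v(y,z)|\le v(x,y)$ for all $z\in A$.
\item[(P3)] If $\lambda(x,y)$ is a point, then $v(x,y)=0$.
\item[(P4)] If $x,y,z$ are pairwise inequivalent, then $\kappa(x,z)\le\max\{\kappa(x,y),\kappa(y,z)\}$.
\end{enumerate}
The pattern is {\em rational} if $v$ has rational values.
\end{defin}

Note that $v$ is a metric on each class. Let $h(t)=t/(1+t)$, and on a pattern define
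\[
\de(x,y)=\begin{cases}
a\,h(v(x,y))&\text{if }x\sim y,\\
b+(c-b)\,h(v(x,y))&\text{if }\lambda(x,y)=[b,c),\\
b&\text{if }\lambda(x,y)=\{b\}.
\end{cases}
\]

\begin{lem}\label{lem:metric}
The function $\de$ is a metric with values in $R$, and it determines $\sim$, $\lambda$ and $v$.
\end{lem}
\begin{proof}
The second assertion holds because $[0,a)$ and the labels are pairwise disjoint and $h$ is injective. The function $h$ is increasing and subadditive, so $\de$ is a metric on each class.

Let $x\sim y\not\sim z$. Then $\de(x,y)<a\le\de(x,z)$. The pairs $x,z$ and $y,z$ have the same label, of length at most $a$. By (P2),
\[
|\de(x,z)-\de(y,z)|\le a\,h(|v(x,z)-v(y,z)|)\le\de(x,y).
\]

Let $x,y,z$ be pairwise inequivalent. By (P4) the two longest sides of the triangle lie in one interval $[ka,(k+1)a)$. They differ by less than $a$, and the third side is at least $a$.
\end{proof}

Let $F\cup\{p\}$ and $F\cup\{q\}$ be patterns which extend a pattern $F$ by one point. Call $p$ and $q$ {\em alike over $F$} if they are equivalent to the same points of $F$ and have the same labels to the other points of $F$.

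\begin{lem}\label{lem:amalg}
Let $F$ be finite.
\begin{enumerate}
\item Let $F\ne\emptyset$, let $p$ and $q$ be alike over $F$, and let
\[
\mu=\max_{z\in F}|v(p,z)-v(q,z)|.
\]
If $\mu=0$, the two extensions are isomorphic over $F$. If $\mu>0$, then $p\sim q$ and $v(p,q)=\mu$ define a pattern on $F\cup\{p,q\}$.
\item In all other cases there is a pattern on $F\cup\{p,q\}$ extending both given patterns. It can be taken rational if they are rational.
\end{enumerate}
\end{lem}
\begin{proof}
In item 1 only (P2) needs checking. For the equivalent pair $p,q$ it holds by the choice of $\mu$. For $f\in F$ with $f\sim p\sim q$ we need
\[
|v(p,f)-v(q,f)|\le\mu\le v(p,f)+v(q,f).
\]
The first inequality is clear. The second follows by comparing both $v(p,z)$ and $v(q,z)$ with $v(f,z)$.

In item 2, if $F$ is empty, put $p\sim q$ and $v(p,q)=1$. Let $F\ne\emptyset$. As $p$ and $q$ are not alike, no point of $F$ is equivalent to both, and we put $p\not\sim q$.

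If the class of $p$ or of $q$ meets $F$, then $\lambda(p,q)$ is already determined and (P4) holds. Otherwise choose $\lambda(p,q)$ among the labels already used so that
\[
\kappa(p,q)=\min_{z\in F}\max\{\kappa(p,z),\kappa(q,z)\}.
\]
If $\kappa(p,z)=\kappa(q,z)$, then (P4) holds for $p,q,z$. Suppose $\kappa(p,z)>\kappa(q,z)$. For every $z'\in F$, (P4) in the two given patterns yields
\[
\kappa(p,z)\le\max\{\kappa(p,z'),\kappa(q,z'),\kappa(q,z)\}.
\]
Hence $\kappa(p,q)=\kappa(p,z)$, and (P4) holds again. The case $\kappa(p,z)<\kappa(q,z)$ is symmetric.

Condition (P2) asks that $v(p,q)$ lie in the closed intervals
\begin{itemize}
\item with center $v(f,q)$ and radius $v(p,f)$, for $f\in F$ with $f\sim p$;
\item with center $v(p,g)$ and radius $v(q,g)$, for $g\in F$ with $g\sim q$.
\end{itemize}
Two intervals of the same kind meet by (P2). Two of different kinds meet because
\[
|v(f,q)-v(p,g)|\le|v(f,q)-v(f,g)|+|v(f,g)-v(p,g)|\le v(q,g)+v(p,f).
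\]
All centers are non-negative, so the intervals have a common point in $[0,\infty)$. Let $v(p,q)$ be the least such point. It is rational if the data are. If $\lambda(p,q)$ is a point, then all centers are $0$ and so $v(p,q)=0$.
\end{proof}

\begin{lem}\label{lem:rat}
Let $F$ be a finite rational pattern, let $F\cup\{p\}$ be an extension and let $\eta>0$. There is a rational extension $F\cup\{p'\}$ in which $p'$ is alike to $p$ over $F$ and $|v(p',z)-v(p,z)|<\eta$ for all $z\in F$.
\end{lem}
\begin{proof}
Put $t(z)=v(p,z)$. For $y,z\in F$ write $y\to z$ if $y\sim z$ or $y\sim p$. The instances of (P2) which involve $p$ say:
\begin{align}
t(z)&\le t(y)+v(y,z)&&\text{if }y\to z,\label{eq:K1}\\
v(y,z)&\le t(y)+t(z)&&\text{if }y\sim p.\label{eq:K2}
\end{align}
If $x\to y\to z$, then $x\sim y$ or $y\sim z$. In either case $x\to z$, and $v(x,z)\le v(x,y)+v(y,z)$ by (P2).

Choose rationals $r(z)$ with $t(z)\le r(z)<t(z)+\eta$, and with $r(z)=0$ when $t(z)=0$. Define
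\[
t'(z)=\min\{r(y)+v(y,z)\mid y\to z\}.
\]
By (\ref{eq:K1}), $t\le t'\le r$. Hence $t'$ satisfies (\ref{eq:K2}) and has the same zeros as $t$. By the preceding remark it satisfies (\ref{eq:K1}). Put $v(p',z)=t'(z)$.
\end{proof}

By Lemma \ref{lem:amalg} and induction, the finite rational patterns have the amalgamation property, also over the empty pattern. They are closed under subsets, and there are countably many of them up to isomorphism. By \Fra's theorem \cite{Fr} there is a countable rational pattern $M_0$ which realizes every rational one-point extension of each of its finite subsets.

Let $\mathrm{M}=(M;\de)$ be the completion of $(M_0;\de)$. A Cauchy sequence is eventually in one class, and is a Cauchy sequence for $v$ there. By (P2) the function $v$ extends continuously to $M$. So $M$ is a pattern, obtained by completing each class of $M_0$, and $\de$ is the metric of this pattern.

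\begin{lem}\label{lem:realize}
Every one-point extension $F\cup\{p\}$ of a finite subset $F$ of $M$ is realized in $M$.
\end{lem}
\begin{proof}
We may assume $F\ne\emptyset$. We first show that for every $\eta>0$ there is $y\in M\setminus F$, alike to $p$ over $F$, with $|v(y,z)-v(p,z)|<3\eta$ for all $z\in F$. We may assume $3\eta<v(p,z)$ for all $z\in F$ with $z\sim p$.

For each $z\in F$ choose $z^0\in M_0$ in the class of $z$ with $v(z,z^0)<\eta$, and let $F_0$ be the set of these points. Use Lemma \ref{lem:amalg} to extend $F\cup\{p\}$ to $F\cup F_0\cup\{p\}$, one point at a time. If the case $\mu=0$ occurs, then a point of $F_0$ realizes $p$ over $F$ and we are done. Otherwise apply Lemma \ref{lem:rat} to $F_0\cup\{p\}$, and let $y\in M_0$ realize the resulting rational extension. Every class of $F$ meets $F_0$, and by (P2) the error on $F$ is less than $3\eta$. The bound on $\eta$ ensures $y\notin F$.

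Now we construct points $y_n\in M\setminus F$, alike to $p$ over $F$, with
\[
\mu_n=\max_{z\in F}|v(y_n,z)-v(p,z)|<2^{-n}.
\]
The first part gives $y_0$. If $\mu_n=0$, we are done. Otherwise item 1 of Lemma \ref{lem:amalg} gives a pattern on $F\cup\{y_n,p\}$ with $p\sim y_n$ and $v(p,y_n)=\mu_n$. The first part, applied over $F\cup\{y_n\}$, gives $y_{n+1}\sim y_n$ with $\mu_{n+1}<2^{-n-1}$ and $v(y_n,y_{n+1})<\mu_n+2^{-n-1}$. The sequence $(y_n)$ is Cauchy, and its limit realizes $p$.
\end{proof}

\begin{thm}\label{thm:dist}
For $R\subseteq[0,\infty)$ the following are equivalent.
\begin{enumerate}
\item $R$ is the distance set of a complete separable homogeneous space of positive dimension.
\item $R$ is the distance set of a complete separable 2-homogeneous space of positive dimension.
\item $R$ is a countable union of intervals and $[0,a)\subseteq R$ for some $a>0$.
\end{enumerate}
\end{thm}
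\begin{proof}
Item 1 implies item 2. Assume item 2 and fix a point $x$. By Theorem \ref{thm:dich} the set $R$ contains some $[0,a)$ and the components are open. By separability there are countably many components. The function $\de(x,\cdot)$ has range $R$ and maps each component onto an interval. This gives item 3.

Assume item 3, and let $\mathrm{M}$ be the complete separable space constructed above. Every $r\in R\setminus\{0\}$ is the distance in a two-point pattern, so $\dist(\mathrm{M})=R$ by Lemmas \ref{lem:metric} and \ref{lem:realize}.

We use \cite[Theorem 2.1]{Sa}: a complete separable metric space is homogeneous if it realizes all its \Kat{} functions. These are the one-point metric extensions of finite subspaces which are themselves isometric to a subspace. By Lemma \ref{lem:metric} such an extension of $F\subseteq M$ is an extension of $F$ as a pattern, and by Lemma \ref{lem:realize} it is realized. Hence $\mathrm{M}$ is homogeneous.

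Finally, each class is complete for $v$ and has more than one point, and by Lemma \ref{lem:realize} any two of its points have a $v$-midpoint. So it contains an arc, and $\mathrm{M}$ has positive dimension.
\end{proof}

\section{Examples}

\begin{example}
Theorem \ref{thm:dich} fails for 1-homogeneous spaces. Solenoids, $\mathbb R\times2^{\mathbb N}$ and the complete Erd\H{o}s space all carry complete invariant metrics as abelian groups. They have positive dimension and are not locally connected. By Theorem \ref{thm:dich}, none of them is homeomorphic to a complete 2-homogeneous metric space.
\end{example}

\begin{example}
It is essential that a single real number determines the orbit of a pair. For a set $x$ of positive integers let
\[
s(x)=\sum_{i\in x}\frac1i,\qquad c(x)=\sum_{i\in x}4^{-i}.
\]
The sets with $s(x)<\infty$ form a group under symmetric difference, with the complete metric $s(x\triangle y)$. This is a copy of the complete Erd\H{o}s space \cite{DvM}, which is totally disconnected and of dimension one. The two invariant continuous functions $s(x\triangle y)$ and $c(x\triangle y)$ together determine the pair $(x,y)$ up to translation.
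\end{example}

\begin{example}
In the zero-dimensional case the space need not be uniformly equivalent to an ultrametric space, even if it is separable and absolutely homogeneous. We use the known device of a Boolean group with an injective norm; see \cite{Nie}.

Split the positive integers into consecutive blocks $I_n$ with $|I_n|=n$. Let $G$ be the group of sets $x$ with $|x\cap I_n|/n\to0$, and put $m(x)=\max_n|x\cap I_n|/n$. The metric $m(x\triangle y)$ is complete and separable. It has only rational values, so $G$ is zero-dimensional.

The set $D$ of sums $\sum_{i\ge1}e_i4^{-i}$ with $e_i\in\{-1,0,1\}$ has Lebesgue measure zero. Choose $\theta>0$ so that $\theta q\notin D$ for every rational $q\ne0$. With $c$ as in the previous example, put
\[
N(x)=\theta\,m(x)+c(x),\qquad\de(x,y)=N(x\triangle y).
\]
If $m(x)<1/n$, then $x$ misses $I_1,\dots,I_n$. Hence $\de$ is uniformly equivalent to the metric given by $m$.

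If $N(x)=N(y)$, then $\theta(m(x)-m(y))\in D$. So $m(x)=m(y)$, then $c(x)=c(y)$, and so $x=y$. Consequently every isometry $f$ between subsets of $G$ satisfies $f(x)\triangle f(y)=x\triangle y$. It is therefore the restriction of a translation, and $(G;\de)$ is absolutely homogeneous.

For any $\epsilon>0$ and large $n$, adding the elements of $I_n$ one at a time gives an $\epsilon$-chain from $\emptyset$ to $I_n$, while $N(I_n)\ge\theta$. This is impossible in a space uniformly equivalent to an ultrametric space.
\end{example}

\begin{example}
The set $R=[0,1]\cup\{2\}$ fails the 4-values condition \cite[Section 5]{Sa}, and the set $R=[0,1]\cup(\mathbb Q\cap[1,\infty))$ is not closed. Neither is the distance set of an Urysohn space. By Theorem \ref{thm:dist}, each is the distance set of a complete separable homogeneous space of positive dimension.

On the other hand let $R$ be the union of $[0,1]$ and a Cantor set in $[2,3]$. This set is compact, but it is not a countable union of intervals. So every complete separable 2-homogeneous space with distance set $R$ is zero-dimensional, although $R$ contains $[0,1]$.
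\end{example}

\end{document}
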